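# Structure-based control of nonlinear networks below the feedback vertex set

Claude

*Autonomous unpublished manuscript*

**Abstract**: Feedback vertex set control steers a nonlinear network to any of its attractors, at the price of one control node on every cycle. We show that far fewer nodes can suffice when some interactions are known to be monotone and non-saturating, even if their signs, strengths and functional forms are unknown. A node set can steer every compatible model from every initial state to every attractor if and only if it passes a two-rule coloring test. When it passes, one explicit feedback law works for all models. When it fails, there is a dissipative model that no signal on those nodes can steer. Every feedback vertex control set passes the test, and there are networks of N nodes in which the required number of nodes falls from N/3, or from N, to one. We also prove versions for steering positive biochemical networks to steady states, and for observing networks with saturating interactions.

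**Significance**: Existing structure-based guarantees either apply to linear dynamics or require an intervention on every feedback loop. We give an exact criterion for nonlinear attractor control that contains the feedback vertex set criterion as a special case. It comes with a controller signal that needs no dynamic model.

---

Many control problems in networks ask for a transition to one of the system's own long-term behaviors, using little more than the wiring diagram. Fiedler, Mochizuki and co-workers proved that locking a feedback vertex set (FVS) onto the trajectory of an attractor produces such a transition for a broad class of nonlinear dynamics [1,2]. Zañudo, Yang and Albert added the source nodes, named the method feedback vertex set control (FC), and applied it to real networks [3]. They found that short cycles make FC sets large, reaching more than half of the nodes in some social networks. They also left open the construction of a controller signal. Subsets of the FVS have since been ranked successfully in Boolean models [4], but without a guarantee for all models.

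For linear dynamics, smaller sets are available. Zero forcing, a graph coloring process, characterizes the node sets that control all linear systems with a given pattern [5–7]. Mousavi, Kouvelas and Johansson extended it to stabilization [8]. For nonlinear dynamics, linearization turns these results into local statements, which do not say whether a system can leave one attractor for another. Here we prove that the coloring process decides this global problem exactly. We then compare the resulting node sets with those of FC and structural controllability, and adapt the method to biochemical models.

## Forcing set control of networks with nonlinear dynamics

Consider N nodes whose states obey

$$\dot X_i=F_i(X_i,X_{I_i},t)+u_i(t),\qquad X\in\mathbb R^N. \tag{1}$$

Here $I_i$ is the set of predecessors of $i$, excluding $i$. The input $u_i$ is zero outside a control set $J$. A *target* $X^D(t)$ is any bounded solution with $u=0$. Targets include steady states, limit cycles and chaotic trajectories, stable or not.

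The network carries the following qualitative marks. We state them here for time-independent $F$, and in general in SI Text I.B.

- A node $i$ is *decaying* if $\partial F_i/\partial X_i<0$. Source nodes and nodes with a self-loop in the sense of [3] are left unmarked.
- An edge $v\to w$ is *strict* if $\partial F_w/\partial X_v$ never vanishes.
- A strict edge is *strong* if, in addition, $|F_w|\to\infty$ as $|X_v|\to\infty$. Linear and diffusive couplings are examples.

Unmarked edges may be saturating, non-monotone or inactive. A *model* is any $F$ consistent with the wiring and the marks.

Color the nodes of $J$ black and the rest white. Then apply two rules for as long as possible.

**(R1)** A white decaying node whose successors are all black turns black.

**(R2)** If a black node $v$ has exactly one white successor $w$, and $v\to w$ is strong, then $w$ turns black.

We call $J$ a *forcing set* if all nodes can be turned black. Rule R1 alone succeeds exactly when the nodes outside $J$ are decaying and contain no cycle, that is, when $J$ is an FC set. Hence every FC set is a forcing set, and the two notions agree when no edge is marked strong.

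Fix a successful coloring. Its R2 steps link nodes into disjoint *chains*, one starting at each node of $J$. A chain may consist of a single node. Write $v^+$ for the node after $v$ on its chain.

Choose a nondecreasing $C^1$ function $\varphi$ with $\varphi(0)=0$, $\varphi(t)>0$ for $t>0$, $\varphi\to\infty$ and $\dot\varphi/\varphi\to0$. The simplest choice is $\varphi(t)=t$. For $|\xi|<1$, let

$$T(\xi)=\frac{\xi}{1-\xi^2}\,\sin\frac{\xi}{1-\xi^2}.$$

Working backwards along each chain, define

$$\xi_v=\varphi(t)\,\big(X_v-X_v^D(t)\big)-T(\xi_{v^+}), \tag{2}$$

where the last term is omitted at the end of the chain. The controller is

$$u_j=\frac{T(\xi_j)}{1+\varphi(t)},\qquad j\in J. \tag{3}$$

Each input reads only the states and target values on its own chain. Nothing about $F$ enters, not even the signs of the edges.

**Theorem 1.** *For a node set $J$, the following are equivalent.*

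*(a) $J$ is a forcing set.*

*(b) There is a feedback law on $J$, built only from the marked network and the target, that gives $X-X^D\to0$ for every model, target and initial state.*

*(c) For every model, target and initial state, some piecewise continuous override of $X_J$ gives $X-X^D\to0$. The override may depend on all three.*

*If (a) holds, then under Eqs. 2–3 the solution exists for all $t\ge0$ and*

$$|X(t)-X^D(t)|+|u(t)|=O\big(1/\varphi(t)\big)\qquad(t\to\infty).$$

*If (a) fails, then (c) fails for a smooth, time-independent, dissipative model whose target is an exponentially stable steady state.*

The proof is in SI Text I.C–I.E. The equivalence of (b) and (c) means that knowing the model does not lower the worst-case number of control nodes. The input fades with time, and it can be switched off after a finite time if the target lies on an asymptotically stable attractor.

With no strong edges, Theorem 1 supplies the controller requested in [3] and shows that no signal of any kind can beat the FC count. With strong edges, it goes below that count. Feedback is essential for this gain: locking nodes onto their target trajectory requires a full FC set even when every edge is strong (SI Text I.E).

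## Comparing forcing sets with feedback vertex sets and structural controllability

Let $N_{FS}$ and $N_{FC}$ be the minimum sizes of a forcing set and of an FC set. We always have $N_{FS}\le N_{FC}$. The gap can be large in reciprocal networks, where every edge has a reverse edge.

Suppose such a network has decaying nodes and strong edges. Every link is then a 2-cycle, so the FC sets are the vertex covers and $N_{FC}=N-\alpha$, where $\alpha$ is the independence number. Rules R1–R2 become zero forcing with a loop at every node. By a theorem of Lin [9], $N_{FS}=N-\gamma_{\rm gr}$, where $\gamma_{\rm gr}$ is the Grundy domination number. The table gives three reciprocal examples.

| Network | $N_{FC}$ | $N_{FS}$ |
|---|---|---|
| Path with two leaves attached to each node | $N/3$ | $1$ |
| Square lattice with side $\sqrt N$ | $\lfloor N/2\rfloor$ | $\le\sqrt N$ |
| Random 3-regular network, with probability tending to 1 | $\ge N/2$ | $\le0.171\,N$ |

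In the first network, color one end of the path. Its leaves turn black by R1, the next path node turns black by R2, and the process repeats. Only the forward path edges need to be strong. Structural controllability [10], applied without decay loops as in [3], needs at least $N/3$ drivers here, because two sibling leaves cannot both be matched. A single node therefore achieves attractor control where both established methods use a third of the network.

In the lattice, the first column colors the others in turn by R2. This still works if every node is self-activating, in which case $N_{FC}=N$.

In the last row, a vertex cover of a regular graph contains at least half of the nodes. The upper bound is that of Bal et al. for ordinary zero forcing, which uses R2 alone [11].

A candidate set can be tested in linear time by keeping a count of each node's white successors. Finding a minimum forcing set is NP-hard, since it includes the minimum FVS problem. One can, however, start from any FC set and discard nodes for as long as the test succeeds.

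## Forcing sets and biochemical models

Concentrations cannot be negative, so mass-action edges are not strong in the above sense. They can nevertheless be used in R2. Consider time-independent dynamics on $[0,\infty)^N$ of the form

$$\dot X_w=f_w-\alpha_wX_w,\qquad f_w\ge0,\quad \alpha_w>0. \tag{4}$$

The functions $f_w$ and $\alpha_w$ are $C^1$ on a neighborhood of $[0,\infty)^N$. They depend on the predecessors of $w$ and, if $w$ is not decaying, on $X_w$.

Call an edge $v\to w$ a *gate* if $\alpha_w$ is independent of $X_v$, $f_w=0$ whenever $X_v=0$, and, for positive concentrations, $\partial f_w/\partial X_v>0$ and $f_w\to\infty$ as $X_v\to\infty$. A mass-action factor $X_v$ in $f_w$ is the typical example. We assume:

**(B1)** The gates form no directed cycle, and $f_w>0$ whenever $X_v>0$ for every gate $v\to w$.

**(B2)** Solutions remain bounded when $X_J$ is held at zero.

**Theorem 2.** *Assume (B1) and (B2), and let $J$ be a forcing set when gates take the place of strong edges. Then every non-negative initial state can be steered asymptotically to every positive steady state by a bounded, non-negative override of $X_J$.*

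For example, take the cascade

$$\dot X_i=X_{i-1}\,g_i(X_i,\dots,X_N)-\alpha_iX_i,\qquad i=2,\dots,N,$$

with constants $\alpha_i>0$ and an arbitrary equation for node 1. The bounded positive functions $g_i$ may be Hill functions with a basal rate, encoding self-activation and any feedback from downstream. If every node is self-activating, FC uses all $N$ nodes. Theorem 2 uses node 1 alone. The node set is again determined by the structure, although the override now depends on the model.

For observation, saturating edges can be used as well. A set $K$ is *determining* for a model if any two bounded solutions whose difference tends to zero on $K$ have a difference that tends to zero at every node. The theorem behind FC identifies the sets that are determining for all models with the feedback vertex sets [1]. It has the following exact refinement.

**Theorem 3.** *A set $K$ is determining for every model if and only if it is a forcing set of the reversed network, with strict edges in place of strong ones.*

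For sufficiency, the marks need only hold on a box containing the two solutions. Hill-type and mass-action edges therefore qualify when concentrations stay away from zero. If every strict edge is strong, the minimum number of sensors equals $N_{FS}$. Theorems 2 and 3 are proved in SI Text II.

## Discussion

A cycle does not need its own control node if it can be reached through suitable non-saturating interactions. Theorem 1 says exactly when this is possible, and Theorem 3 shows that monotonicity alone gives the same saving in observation.

The improvement has costs. It uses qualitative information about some edges, and Theorem 1 shows that no node can be saved without such information. The controller also needs measurements and target values along the chains, whereas FC needs target values on $J$ only. Its input is bounded in each run, but the bound depends on the model and the initial state and may be large. Theorem 2 is a sufficient condition and covers steady states only.

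All results here are analytical. We have not computed forcing sets for the empirical networks of [3], whose edges would first need to be marked. Other open questions are how much further known edge signs reduce the control set, and whether Theorem 2 extends to oscillatory targets.

---

## SI Text

### I. Forcing set control

#### I.A. Previous work on zero forcing and model-free feedback

The coloring rules are not new. They appear, with nonzero and arbitrary edges, in [7,8], building on [5,6]. The closest earlier result is that of [8], where they characterize stabilizability of all linear time-invariant networks with scalar nodes and a given pattern. Zero forcing has also been used to prove convergence in a specific class of nonlinear flow networks [12]. Recent work on nonlinear consensus networks treats single-input flatness with a known model [13].

Our controller combines two known devices. Nested error variables that avoid model derivatives come from the design of Bechlioulis and Rovithakis for pure-feedback systems [14]. An oscillating gain for unknown signs, and an error funnel that starts infinitely wide and shrinks to zero, are used by Berger, Ilchmann and Ryan [15].

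What we add is the global nonlinear equivalence. The coloring order lets nested feedback work on many mutually coupled chains. Rescaling around the target gives convergence of every node. A dissipative counterexample excludes every other node set.

#### I.B. Assumptions on the dynamics

For every compact $Q\subset\mathbb R^N$ we require constants $L,a>0$ such that the following hold on $Q\times[0,\infty)$.

**(A1)** $F$ and $\partial F/\partial X$ are continuous, and $|\partial F/\partial X|\le L$.

**(A2)** $\partial F_i/\partial X_i\le-a$ for every decaying node $i$.

**(A3)** $|\partial F_w/\partial X_v|\ge a$ for every strict edge $v\to w$.

By continuity, the derivative in (A3) has a constant sign. For a strong edge, let $z$ denote the arguments of $F_w$ other than $X_v$ and $t$. We further require that $|F_w(X_v,z,t)-F_w(0,z,t)|\to\infty$ as $|X_v|\to\infty$, uniformly for $t\ge0$ and $z$ in compact sets.

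For time-independent $C^1$ models, these conditions follow from the definitions in the main text by compactness and monotonicity. For time-dependent models, some uniformity is needed even in FC, as $\dot X=-e^{-t}X$ shows. A source node with $\dot S=G(t)$ is a non-decaying node without predecessors.

We call a model *dissipative* if all solutions eventually enter a fixed ball. Sufficiency in Theorem 1 does not require this property.

#### I.C. The order defined by a forcing set

List the steps of a successful coloring as $(v_1,w_1),\dots,(v_m,w_m)$. In step $k$, the node $v_k$ acts and $w_k$ turns black, so $v_k=w_k$ in an R1 step. The $w_k$ are exactly the nodes outside $J$.

After step $k$, the node $v_k$ and all its successors are black. Hence $v_k$ never acts again, and no later $w_l$ is $v_k$ or a successor of $v_k$. Let $E$ be the set of nodes that never act, and put

$$B_k=E\cup\{v_{k+1},\dots,v_m\}.$$

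Then $B_m=E$, $B_{k-1}=B_k\cup\{v_k\}$, and $B_0$ is the whole network. We have shown that

$$F_{w_k}\text{ depends only on }t,\ X_{v_k}\text{ and }X_{B_k}. \tag{S1}$$

Each node acts at most once and is colored at most once, and a node colored by R1 has already acted. The R2 steps therefore form disjoint chains from $J$ to $E$, which cover all nodes not colored by R1.

#### I.D. Sufficiency of forcing sets

We prove that (a) implies (b), with the stated rate. The function $T$ is smooth and $T(0)=0$. It takes arbitrarily large positive and negative values near each of $\xi=1$ and $\xi=-1$.

The closed loop is defined on the relatively open set $\Omega\subset[0,\infty)\times\mathbb R^N$ where all $|\xi_i|<1$. On $\Omega$ it is continuous and locally Lipschitz in $X$. At $t=0$ every $\xi_i$ vanishes, whatever the initial state. There is thus a unique maximal solution on some interval $[0,\omega)$.

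Fix $\tau\in(0,\omega)$. In this section, "bounded" and $O(1)$ refer to $[\tau,\omega)$. On this interval $\varphi\ge\varphi_0:=\varphi(\tau)>0$ and $\dot\varphi/\varphi$ is bounded. Set $\delta=X-X^D$ and $y=\varphi\delta$. Then

$$\dot y_i=\frac{\dot\varphi}{\varphi}\,y_i+\varphi\,\big[F_i(X,t)-F_i(X^D,t)\big]+\varphi u_i. \tag{S2}$$

We prove the following by downward induction on $k$.

**Claim($k$).** *The variable $y_i$ is bounded for every $i\in B_k$. For every R2 step $l>k$, the variable $\xi_{w_l}$ stays in a compact subset of $(-1,1)$ and has a bounded derivative.*

Claim($m$) holds because $y_i=\xi_i\in(-1,1)$ for $i\in E$.

Assume Claim($k$), with $k\ge1$. Write $v=v_k$ and $w=w_k$, and let $z$ collect the arguments of $F_w$ other than $X_v$ and $t$. By Eq. S1, $\varphi(z-z^D)$ is bounded, so $z$ stays in a compact set. Then (A1) gives

$$\varphi\big[F_w(X,t)-F_w(X^D,t)\big]=P+O(1), \tag{S3}$$

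where

$$P=\varphi\big[F_w(X_v,z,t)-F_w(X_v^D,z,t)\big].$$

Note that $u_w=0$, because $w\notin J$.

**Case 1: step $k$ uses R1.** Here $v=w$ is decaying. By (A2), $P$ has the opposite sign to $\delta_w$, and $|P|\ge a\varphi\min(|\delta_w|,1)$ for some $a>0$. Wherever $\delta_w\ne0$, we therefore have

$$\frac{d|\delta_w|}{dt}\le-a\min(|\delta_w|,1)+\frac C\varphi$$

for a constant $C$. In particular $|\delta_w|$ grows at most linearly, so $y_w$ is bounded if $\omega<\infty$.

If $\omega=\infty$, then eventually $C/\varphi<a/2$ and $\dot\varphi/\varphi<a/2$. The first inequality gives $|\delta_w|\le1$ from some time on. The second then gives

$$\frac{d|y_w|}{dt}\le-\frac a2|y_w|+C.$$

Again $y_w$ is bounded, which proves Claim($k-1$).

**Case 2: step $k$ uses R2.** Here $w=v^+$ and $w\in B_k$, so $y_w$ is bounded. If $w^+$ exists, it is colored at a later R2 step, so $T(\xi_{w^+})$ has a bounded derivative by Claim($k$). Equations 2, S2 and S3 give

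$$|\dot\xi_w-P|\le M-1 \tag{S4}$$

for some constant $M>1$.

We next show that $|P|\ge M$ whenever $|y_v|$ is large. Since $v\to w$ is strong and $X^D$ is bounded, there is an $r>0$ such that

$$\big|F_w(X_v^D+s,z,t)-F_w(X_v^D,z,t)\big|\ge M/\varphi_0\qquad\text{for }|s|\ge r.$$

For $|s|\le r$, the same difference is at least $a|s|$ for some $a>0$, by (A3). Taking $s=y_v/\varphi$ yields

$$|P|\ge\min\big(M,\,a|y_v|\big).$$

Moreover, $P$ has the sign of $\sigma y_v$, where $\sigma=\pm1$ is the sign of the edge.

Choose levels $-1<\ell_-<\xi_w(\tau)<\ell_+<1$ such that

$$\sigma T(\ell_+)\le-\frac Ma-1,\qquad \sigma T(\ell_-)\ge\frac Ma+1.$$

By Eq. 2, $y_v=T(\xi_w)+\xi_v$ with $|\xi_v|<1$. Whenever $\xi_w=\ell_+$, we thus have $\sigma y_v\le-M/a$. Then $P\le-M$, and Eq. S4 gives $\dot\xi_w\le-1$. In the same way, $\dot\xi_w\ge1$ whenever $\xi_w=\ell_-$.

Hence $\xi_w$ never leaves $(\ell_-,\ell_+)$, and $y_v=T(\xi_w)+\xi_v$ is bounded. Then $P$ is bounded by (A1), and $\dot\xi_w$ is bounded by Eq. S4. This proves Claim($k-1$).

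**The control nodes.** Claim(0) says that all of $y$ is bounded. By (A1), so is $\varphi[F(X,t)-F(X^D,t)]$. For $j\in J$, Eqs. 2, 3 and S2 give

$$\dot\xi_j=\frac{\varphi}{1+\varphi}\,T(\xi_j)+O(1).$$

The prefactor is at least $\varphi_0/(1+\varphi_0)$. Choose a level above $\xi_j(\tau)$ at which $T$ is sufficiently negative, and a level below it at which $T$ is sufficiently positive. As in Case 2, $\xi_j$ stays between these levels.

We now know that $X$ is bounded and that every $\xi_i$ stays in a compact subset of $(-1,1)$. If $\omega$ were finite, the solution would remain in a compact subset of $\Omega$, contradicting maximality. Thus $\omega=\infty$. Boundedness of $y$ and of the $T(\xi_j)$ gives $|\delta|+|u|=O(1/\varphi)$. This proves (b).

Finally, (b) implies (c), because the closed-loop trajectory $X_J(t)$ can itself be used as the override. ∎

#### I.E. Necessity of forcing sets

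We prove that (c) implies (a). Suppose that the coloring stops with a nonempty white set $W$, which is disjoint from $J$. Since neither rule applies:

(i) every decaying node of $W$ has a successor in $W$;

(ii) if a node outside $W$ has exactly one successor in $W$, the edge to that successor is not strong.

Let $\varepsilon=1/(4N)$. Let $b$ be smooth and nondecreasing, with $b(s)=0$ for $s\le1/2$ and $b(s)=N+1$ for $s\ge1$. Put $h(s)=s/2+b(s)$. We define a model

$$F_w=-X_w+\sum_v g_{wv}(X_v)$$

as follows.

- For $v\in W$, list its successors in $W$, adding $v$ itself if it is not decaying. By (i), the list has $m_v\ge1$ members. Set $g_{wv}=h/m_v$ for each member $w$.
- For $v\notin W$ with at least two successors $w\in W$, set $g_{wv}(s)=c_{wv}s$, where $0<|c_{wv}|\le\varepsilon$ and $\sum_{w\in W}c_{wv}=0$.
- For $v\notin W$ with exactly one successor $w\in W$, set $g_{wv}(s)=\varepsilon\tanh s$.
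- On every edge $v\to w$ with $w\notin W$, set $g_{wv}(s)=\varepsilon s$.

All other $g_{wv}$ are zero. Every edge is strict. Every edge except the $\tanh$ edges is strong, and by (ii) those edges are not marked strong. Decaying nodes have $\partial F_w/\partial X_w=-1$. Thus $F$ is a smooth model of the marked network.

Summing the couplings that leave each node gives, for the right derivative of the $\ell_1$ norm,

$$\frac{d}{dt}\|X\|_1\le-\frac14\|X\|_1+\sum_{v\in W}b(X_v).$$

The sum is bounded and vanishes near the origin. The model is therefore dissipative, and the origin is an exponentially stable steady state. We take it as the target.

Now let $p=\sum_{w\in W}X_w$. The linear couplings from outside $W$ cancel in $\dot p$, and the $\tanh$ terms contribute at most $N\varepsilon=1/4$ in absolute value. Whatever the states outside $W$,

$$\dot p\ge-\frac p2+\sum_{v\in W}b(X_v)-\frac14 .$$

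If $p=|W|$, then $X_v\ge1$ for some $v\in W$, so

$$\dot p\ge-\frac N2+N+1-\frac14>0.$$

The half-space $p>|W|$ is therefore forward invariant under every override of $J$. No state in it can be steered to the origin, so (c) fails. This completes the proof of Theorem 1. ∎

The conclusion is the same if source nodes must obey $\dot S=G(t)$. A source outside $J$ cannot be steered at all, and the equation of a source inside $J$ plays no role once it is overridden.

**Locking requires an FC set even with strong edges.** Suppose that $J$ misses a cycle $\Gamma$, where a non-decaying node counts as a cycle of length one. Take $F_i=-X_i+\varepsilon\sum_{v\in I_i}X_v$. For $i\in\Gamma$, add the term $b(X_{i^-})$, where $i^-$ precedes $i$ on $\Gamma$. All edges are strong, the model is dissipative, and the origin is a stable steady state. With $X_J$ locked at zero, the region where $X\ge0$ and $X_i\ge1$ on $\Gamma$ is forward invariant. Locking therefore fails to reach the origin.

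### II. Forcing sets in biochemical models

#### II.A. Steering positive networks

We prove Theorem 2, using the order of Section I.C. Let $\Sigma$ be the set of positive states at which $F_w=0$ for all $w\notin J$. It contains the target. The plan is to reach $\Sigma$ through a knockout and then to move along it. Moving along a path of steady states follows the quasi-static method of Coron and Trélat [16].

**Step 1: knockout.** Hold $X_J=0$. The solution is bounded by (B2). If a chain node $v$ tends to zero, then $f_{v^+}\to0$ while $\alpha_{v^+}$ stays bounded away from zero, so $X_{v^+}\to0$. Hence all chain nodes tend to zero.

By Eq. S1, the predecessors of an R1 node are chain nodes or R1 nodes colored later. Taken in reverse coloring order, each R1 node obeys a scalar linear equation with convergent coefficients and a positive limiting decay rate, so it converges. The state thus tends to a steady state $X^\circ$ of the overridden system.

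Consider the Jacobian of the overridden system at $X^\circ$. Let $w=v^+$. Since $X_v^\circ=X_w^\circ=0$ and $f_w$ vanishes on $\{X_v=0\}$, the row of $w$ has diagonal entry $-\alpha_w$ and at most one other nonzero entry, in column $v$. Order the chain nodes along their chains, followed by the R1 nodes in reverse coloring order. The Jacobian is then triangular with diagonal entries $-\alpha_w<0$. So $X^\circ$ is exponentially stable.

**Step 2: entering $\Sigma$.** Exponential stability persists under small changes of a constant input. For all small $\eta>0$, holding every node of $J$ at $\eta$ therefore attracts a fixed neighborhood of $X^\circ$ to a steady state $X^\eta$. We switch to such an override once Step 1 has brought the state into this neighborhood.

The non-negative orthant is forward invariant, so $X^\eta\ge0$. Going through the nodes in an order compatible with the acyclic gates, (B1) gives $X_w^\eta=f_w/\alpha_w>0$ for every $w\notin J$. Thus $X^\eta\in\Sigma$.

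**Step 3: $\Sigma$ is path connected.** Assign arbitrary positive values to $X_E$. For $k=m,\dots,1$, solve $F_{w_k}=0$ for $X_{v_k}$. By Eq. S1, all other variables in this equation have already been assigned positive values.

In an R1 step, the solution is $f_w/\alpha_w>0$. In an R2 step, $f_w$ increases from $0$ to $\infty$ with positive derivative in $X_v$, so $f_w=\alpha_wX_w$ has exactly one positive solution. In both cases the solution depends continuously on the assigned values. Hence $\Sigma$ is a continuous image of $(0,\infty)^{|E|}$.

**Step 4: local stabilization on $\Sigma$.** Linearize at $X^*\in\Sigma$, treating $X_J$ as the input. We use the Hautus test [17]: a linear system is stabilizable if no left eigenvector with eigenvalue $\operatorname{Re}\lambda\ge0$ annihilates the input matrix. The calculation is the linear zero forcing argument of [7,8].

Such an eigenvector $q$, extended by zero on $J$, would satisfy

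$$\sum_w q_w\frac{\partial F_w}{\partial X_v}=\lambda q_v\qquad\text{for every node }v.$$

Follow the coloring, assuming that $q$ vanishes on the black nodes. In an R1 step, the equation for $v$ reads $(\lambda+\alpha_v)q_v=0$, so $q_v=0$. In an R2 step, it reads $q_w\,\partial f_w/\partial X_v=0$, so $q_w=0$. Hence $q=0$, and a stabilizing gain matrix $H$ exists.

For $X'\in\Sigma$ near $X^*$, use the override

$$X_J=X_J'+H\,(X-X')_{J^c}.$$

The Jacobian is continuous, so one quadratic Lyapunov function serves for all such $X'$. There is thus a neighborhood $U$ of $X^*$ in which every state can be steered asymptotically to every point of $\Sigma\cap U$, with a bounded positive override.

**Step 5: moving along $\Sigma$.** Join $X^\eta$ to the target by a path in $\Sigma$. By compactness, the path contains a finite sequence of points, from $X^\eta$ to the target, in which consecutive points share a neighborhood $U$ from Step 4. Steer toward each point until the state enters the neighborhood that this point shares with the next one, and then switch to the next point. After finitely many switches, the state converges to the target. ∎

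#### II.B. Determining nodes

In the reversed network, the rules of Theorem 3 read as follows.

**(R1′)** A white decaying node whose predecessors are all black turns black.

**(R2′)** If a black node $w$ has exactly one white predecessor $v$, and $v\to w$ is strict, then $v$ turns black.

**Sufficiency.** Let $\delta$ be the difference of two bounded solutions. Then $\dot\delta=A(t)\delta$, where $A(t)$ is the Jacobian averaged over the segment joining them. The matrix $A$ is bounded, so $\delta$ is Lipschitz. For some $a>0$, we have $A_{ww}\le-a$ at decaying nodes, and $|A_{wv}|\ge a$ with constant sign on strict edges.

We show by induction that $\delta_i\to0$ at every black node. In an R1′ step,

$$\dot\delta_w=A_{ww}\delta_w+o(1),$$

which gives $\delta_w\to0$. In an R2′ step, $\delta_w\to0$ is already known and

$$\dot\delta_w=A_{wv}\delta_v+o(1).$$

Suppose that $|\delta_v(t_n)|\ge\eta>0$ along a sequence $t_n\to\infty$. Since $\delta_v$ is Lipschitz, it keeps its sign and has magnitude at least $\eta/2$ on intervals $[t_n,t_n+\theta]$ of a fixed length $\theta>0$. Integrating gives

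$$|\delta_w(t_n+\theta)-\delta_w(t_n)|\ge a\eta\theta/2-o(1),$$

which contradicts $\delta_w\to0$. So $\delta_v\to0$.

**Necessity.** Suppose that the coloring stops with a nonempty white set $W$. With $b$ and $\varepsilon$ as in Section I.E, let

$$\psi(s)=\varepsilon s+(1-\varepsilon)\frac{b(s)}{N+1},\qquad F_w=-X_w+\sum_v c_{wv}\,\psi(X_v).$$

Then $\psi(0)=0$, $\psi(1)=1$ and $\psi'\ge\varepsilon$. Choose the coefficients as follows, all with magnitude at most 1.

- For $w\in W$, list its predecessors in $W$, adding $w$ itself if it is not decaying. The list is nonempty because R1′ does not apply. Give its members positive coefficients that sum to 1.
- For $w\notin W$ with at least two predecessors in $W$, give those predecessors nonzero coefficients that sum to 0.
- For $w\notin W$ with exactly one predecessor in $W$, give that predecessor coefficient 0. This edge is not marked strict, because R2′ does not apply.
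- Give coefficient 1 to every edge that starts outside $W$.

All other coefficients are zero. The result is a model of the marked network. It is dissipative, because the linear part of the coupling has absolute row sums at most $1/4$ and the remainder is bounded.

Both the origin and the indicator vector of $W$ are steady states. They agree outside $W$, and in particular on $K$. So $K$ is not determining. ∎

**Equal numbers of sensors and control nodes.** Let $J$ be a forcing set, and color the set $E$ of chain ends black. By Eq. S1, the set $B_k$ extends to $B_{k-1}$ by R1′ if step $k$ used R1, and by R2′ if it used R2. Hence $E$ is a determining set, and $|E|=|J|$. If the strict and strong edges coincide, the same argument applied to the reversed network shows that the two minimum sizes are equal. This is the reversal of forcing chains familiar from zero forcing [18].
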